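# Conversion Law, Lifetime and Steering of Raman-Generated Solitons in a Discrete Waveguide Array

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that an arbitrarily weak Stokes signal can convert a high-power pump soliton in a waveguide array into a Stokes soliton, and we obtain the conversion loss in closed form. The new soliton survives over exponentially long distances, and forever in a finite array. Self-trapping also persists under a non-stationary Raman response. Finally, the intensity of a fixed blocker profile can route a signal soliton to any one of M outputs, for every M.

## 1. Introduction

Discrete spatial solitons [1] can block and redirect other beams [2,3]. Merchant, Mel'nikov and Aitchison [4] proposed performing such operations by stimulated Raman scattering (SRS) in materials such as potassium gadolinium tungstate. Their simulation used a stationary, resonant Raman response. It showed a pump "blocker" turning into a Stokes beam and deflecting a tilted signal. It gave no efficiency or lifetime, and the non-stationary response was left open.

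We know of no later analysis of that lattice model. Raman transfer between solitons has been solved for plane-wave pulses in three-level media [5], and Stokes solitons have been observed in microcavities [6]. In transient SRS without Kerr effect, soliton-like structures are known to be temporary [7]. For conservative lattices, soliton existence [8] and long-distance stability [9,10] are well understood. The stability arguments rely on a conserved Hamiltonian, which Raman gain destroys.

This paper establishes generation and steering analytically, at any Raman detuning. The main new results are an explicit loss law and an estimate showing that the Stokes Hamiltonian drifts at most logarithmically with distance.

## 2. Theory

The pump $U$, Stokes field $V$ and Raman polarization $Q$ obey

$$
\begin{aligned}
U'&=ic_uTU+ig_U|U|^2U-QV,\\
V'&=ic_vTV+ig_V|V|^2V+Q^*U,\\
\partial_tQ&=-(\gamma-i\Delta)Q+F,\qquad F=UV^*.
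\end{aligned}\tag{1}
$$

A prime denotes $\partial_z$, products are taken guide by guide, and $(Tf)_j=f_{j+1}+f_{j-1}$. The coefficients $c_u,c_v,g_U,g_V,\gamma$ are positive and $\Delta$ is real. The array is $\mathbb Z$ or a finite segment containing $-1,0,1$. The term $Q^*U$ is printed with the opposite sign in [4], which would make both beams lose power. We use the sign that gives the Stokes gain described there.

We consider two responses.

* **Stationary:** $Q=\mu F$, where $\mu=1/(\gamma-i\Delta)$ and $\kappa=\operatorname{Re}\mu>0$.
* **Pulsed:** a $t$-independent input is applied for $0\le t\le\tau$, with $Q=0$ at $t=0$.

Brackets $\langle\cdot\rangle$ denote the average over the pulse and are ignored in the stationary case.

Let $\|\cdot\|$ be the $\ell^2$ norm. The power $P=\|U\|^2+\|V\|^2$ is conserved at each $t$, so solutions exist for all real $z$. Until Section 3.4 we rescale to $P=1$. This multiplies $z$ by $P$ and divides both couplings by $P$, so $\varepsilon=\max(c_u,c_v)$ is small at high power. Constants $C$ and $O(\cdot)$ depend only on $g_U,g_V,\gamma,\Delta$ unless stated otherwise.

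Let $e_j$ be the unit vector of guide $j$, let $e=e_{-1}+e_1$, and let $\perp$ denote restriction to $j\ne0$. Put

$$p=|U_0|^2,\qquad s=|V_0|^2,\qquad r^2=1-p-s .$$

## 3. Analysis

### 3.1 Independent beams and an isolated guide

A pump propagating alone conserves $\|U\|$ and

$$H_U=c_u\sum_j U_j^*(TU)_j+\frac{g_U}{2}\sum_j|U_j|^4 .$$

For small $\varepsilon$ it has a unit-power soliton $\Phi^U=e_0+(c_u/g_U)e+O(\varepsilon^2)$, obtained by continuation from zero coupling [8]. Define

$$d_U=\min_\theta\|U-e^{i\theta}\Phi^U\|,\qquad \tilde U=U_\perp-(c_u/g_U)U_0e,$$

and define $H_V,\Phi^V,d_V,\tilde V$ in the same way. If $\varepsilon\le\delta$ and $p=1-O(\delta^2)$, then

$$d_U=\|\tilde U\|+O(\delta^2).\tag{2}$$

The upper bound follows by taking $\theta=\arg U_0$. The lower bound holds because the optimal $e^{i\theta}$ is within $O(\delta)$ of $U_0$. The same applies to $V$.

An isolated guide with stationary response follows the textbook logistic law [11]. With $S(y)=1/(1+e^{-2\kappa y})$, its fields are

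$$u(y)=(1-S)^{\mu/2\kappa}S^{ig_U/2\kappa},\qquad v(y)=S^{\mu^*/2\kappa}(1-S)^{-ig_V/2\kappa}.$$

We need their primitives. For $\operatorname{Re}m>0$ and imaginary $k\ne0$, the beta function satisfies $B(m,k)=1/k+\int_0^1(x^{m-1}-1)(1-x)^{k-1}dx$. Hence

$$\int_0^Sx^{m-1}(1-x)^{k-1}dx=B(m,k)-\frac{(1-S)^k}{k}+O(1-S).$$

Set $I(g)=B(\mu/2\kappa,\,ig/2\kappa)/2\kappa$. Since $dy=dS/[2\kappa S(1-S)]$,

$$\int_y^\infty u=I(g_U)-\frac{u(y)}{ig_U}+O(S),\qquad \int_{-\infty}^yv=I(g_V)^*+\frac{v(y)}{ig_V}+O(1-S).\tag{3}$$

Now $\mu/2\kappa=\frac12+i\Delta/2\gamma$. The identities $|\Gamma(\frac12+ix)|^2=\pi/\cosh\pi x$ and $|\Gamma(ix)|^2=\pi/(x\sinh\pi x)$ therefore give

$$\mathcal L(g):=2|I(g)|^2=\frac{\pi}{\kappa g}\left[\coth\frac{\pi g}{2\kappa}+\tanh\frac{\pi\Delta}{2\gamma}\right].\tag{4}$$

### 3.2 Energy transfer

Let $\rho=d_U+\|V\|$, evaluated at the input, and put $\delta=\varepsilon+\rho$. With $\zeta=ic_v/\mu^*$, define the effective seed $a$ and a weighted signal norm $Y$:

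$$a=\sum_j\zeta^{|j|}V_j,\qquad Y^2=\sum_{j\ne0}\omega_j^2|V_j|^2,\qquad \omega_j=\max\{(8\varepsilon/\kappa)^{|j|},e^{-1/\varepsilon}\}.$$

**Theorem 1 (generation).** *There are $\delta_0,K>0$ with the following property. Suppose the response is stationary, $\delta\le\delta_0$, $a(0)\neq0$ and $|a(0)|\ge K\delta^2Y(0)$. Then conversion is centred at a distance $z_*$ with*

$$\kappa z_*=(1+O(\delta^2))\ln\frac1{|a(0)|}+O(1).\tag{5}$$

*At $z_2=z_*+\frac{3}{2\kappa}\ln\frac1\delta$ we have $s=1-O(\delta^2)$ and*

$$\|U\|=c_u\sqrt{\mathcal L(g_U)}+O(\rho+\delta^{4/3}),\qquad d_V=c_v\sqrt{\mathcal L(g_V)}+O(\rho+\delta^{4/3}).\tag{6}$$

The seed condition imposes no power threshold on the signal. Fix $c_u/c_v$ and a signal profile that is supported on one side of the blocker or is nonzero in guide 0. Its innermost nonzero entry dominates $a$, so $Y(0)/|a(0)|$ stays bounded as $\varepsilon\to0$. The condition then holds for small $\delta$, however weak the signal is.

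For a signal $|V_j|e^{iqj}$ supported on $j\le0$, the seed $|a|$ is largest at $q=\pi/2+\arctan(\Delta/\gamma)$. At resonance this is the tilt used in [4].

**Proof.** *Step 1: growth of the seed.* Put $R=2+2/g_U$. Initially $|a|<\delta$ and $r<R\delta$. Let $z_1$ be the first distance at which $|a|=\delta$ or $r=R\delta$. On $[0,z_1]$, Cauchy–Schwarz gives

$$|V_0-a|\le\sum_{j\ne0}|\zeta|^{|j|}|V_j|\le Y\le C\varepsilon r .$$

Thus $\|V\|=O(\delta)$ and $p=1-O(\delta^2)$.

Differentiate $a$. For $j\neq0$ the coefficient of $V_j$ is $(\mu^*+O(\delta^2))\zeta^{|j|}$, because $ic_v\zeta^{|j|-1}=\mu^*\zeta^{|j|}$. The coefficient of $V_0$ is $\mu^*+O(\delta^2)$.

Neighbouring weights $\omega_j$ differ by a factor of at most $\kappa/8\varepsilon$, so $Y'\le(\kappa/4+\kappa r^2)Y+C\varepsilon^2|V_0|$. Consequently, for some constant $C_1$,

$$|a'-\mu^*a|\le C_1\delta^2(|a|+Y),\qquad Y'\le\tfrac\kappa2Y+C_1\delta^2|a|.$$

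The ratio $\lambda=Y/|a|$ therefore obeys $\lambda'\le-\kappa\lambda/4+C_1\delta^2$ as long as $C_1\delta^2(1+\lambda)\le\kappa/4$. With $K=8C_1/\kappa$, this condition persists and $\lambda\le\lambda(0)e^{-\kappa z/4}+C\delta^2$. It follows that

$$(\ln|a|)'\ge\kappa/2,\qquad \ln|a(z)/a(0)|=\kappa z+O(1+\delta^2z).\tag{7}$$

In particular $z_1$ is finite.

We also have $\|V\|\le|a|+Y+e^{1/\varepsilon}Y\le e^{2/\varepsilon}|a|$. Hence $\|V\|\le C\delta\min\{1,e^{2/\varepsilon-\kappa(z_1-z)/2}\}$. Using $|V_0|\le|a|+C\varepsilon\|V\|$, we find

$$\int_0^{z_1}\|V\|^2\le C\delta^2/\varepsilon,\qquad\int_0^{z_1}|V_0|\le C\delta.\tag{8}$$

*Step 2: the blocker survives until $z_1$.* Consider

$$G=\frac{g_U}2\|U\|^4-H_U+\frac{2c_u^2}{g_U}+\frac{g_U}2\|V_\perp\|^2=g_U\Big(\|\tilde U\|^2+\tfrac12\|V_\perp\|^2\Big)+O(\delta^3).$$

The second form follows by expanding in $U_\perp$ and completing the square. Since $|U_j||(TU)_j|\le Cr$ for every $j$, equations (1) give

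$$G'=-2\kappa g_U\sum_j|F_j|^2(\|U\|^2-|U_j|^2)+\kappa g_U\sum_{j\neq0}|F_j|^2+O\big(\varepsilon r(\|V\|^2+|V_0|)\big).$$

For $j\ne0$ we have $\|U\|^2-|U_j|^2\ge p\ge\frac12$, so the two sums together are nonpositive. By (8) and (2),

$$\|\tilde U\|^2+\tfrac12\|V_\perp\|^2\le\rho^2+O(\delta^3)\quad\text{on }[0,z_1].\tag{9}$$

Thus $r\le\sqrt3\rho+\sqrt2\varepsilon/g_U+O(\delta^{3/2})<R\delta$. Therefore $|a(z_1)|=\delta$ and $|V_0(z_1)|=\delta(1+O(\delta))$. Set $\ell=\ln(1/\delta)$ and $z_*=z_1+\ell/\kappa$. Then (7) gives (5).

*Step 3: conversion.* On $[z_1,z_2]$, assume provisionally that $r\le R'\delta$ and $|U_0|,|V_0|\ge\delta^{3/2}/2$. Then

$$U_0'/U_0=ig_Up-\mu s+O(\delta^{1/2}),\qquad V_0'/V_0=ig_Vs+\mu^*p+O(\delta^{1/2}).$$

The real parts give $\ln(s/p)=2\kappa y+O(\delta^{1/2}\ell)$, where $y=z-z_*$. Hence $s$ and $p$ agree with $S(y)$ and $1-S(y)$ to relative accuracy $O(\delta^{1/2}\ell)$. This confirms the assumed lower bounds. A second integration gives constant phases $\theta,\vartheta$ with

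$$U_0=e^{i\theta}u(y)+O(\delta^{1/2}\ell^2),\qquad V_0=e^{i\vartheta}v(y)+O(\delta^{1/2}\ell^2).$$

Outside the central guide,

$$U_\perp'=ic_uU_0e+O(\delta^2),\qquad V_\perp'=ic_vV_0e+O(\delta^2).$$

The primitives (3) are bounded, so $r\le R\delta+C\varepsilon+O(\delta^{3/2}\ell^3)$ with $C$ independent of $R'$. This confirms the remaining assumption for a fixed large $R'$.

Finally, $\int_{-\infty}^{-\ell/\kappa}|v|$ and $\int_{3\ell/2\kappa}^\infty|u|$ are $O(\delta)$. Integrating with (3) yields

$$
\begin{aligned}
U_\perp(z_2)&=\tilde U(z_1)+ic_ue^{i\theta}I(g_U)\,e+O(\delta^{4/3}),\\
\tilde V(z_2)&=V_\perp(z_1)+ic_ve^{i\vartheta}I(g_V)^*\,e+O(\delta^{4/3}).
\end{aligned}
$$

Since $|U_0(z_2)|=O(\delta^{3/2})$, equations (2), (4) and (9) give (6). ∎

Suppose a pump soliton is seeded so weakly that $\rho=o(\varepsilon)$. In the original units, the fraction of power left outside the Stokes soliton at $z_2$ is then

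$$\boxed{\ \frac{c_u^2\,\mathcal L(g_U)+c_v^2\,\mathcal L(g_V)}{P^2}+o(P^{-2}).\ }\tag{10}$$

The leading term does not depend on the seed. By (4), $\mathcal L(g)\sim(2\pi/\kappa g)e^{-\pi|\Delta|/\gamma}$ as $\Delta\to-\infty$. Negative detuning thus suppresses the leading loss exponentially, at the price of a smaller gain $\kappa$.

### 3.3 Lifetime and non-stationary response

The residual pump continues to act on the Stokes beam. The next lemma bounds its cumulative effect and needs no localization assumption.

**Lemma.** *Let $\varepsilon\le1$ and $\nu=\langle\|U(z_0)\|^2\rangle$. For either response and all $z\ge z_0$,*

$$|\langle H_V(z)-H_V(z_0)\rangle|\le C\nu\ln(2+z-z_0),\tag{11}$$

*with $C$ independent of $\tau$ and of the array size. For a stationary response and $n$ guides, the right side can be replaced by $C_n\nu$, where $C_n$ also depends on $n$.*

**Proof.** Equations (1) give $(H_U+H_V)'=-2\operatorname{Re}\sum iQ_j(F_j^*)'$. Put $\mathcal H=H_U+H_V+\operatorname{Re}\sum iQ_jF_j^*$. Substituting $F=\partial_tQ+(\gamma-i\Delta)Q$ gives two exact balances:

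$$-(\|U\|^2)'=(\partial_t+2\gamma)\|Q\|^2,\qquad \mathcal H'=(\partial_t+2\gamma)\operatorname{Re}\sum_j iQ_j'Q_j^*.$$

Introduce the Hilbert norm $[Q]^2=2\gamma\langle\|Q\|^2\rangle+\|Q|_{t=\tau}\|^2/\tau$, omitting the last term in the stationary case. Averaging the balances gives

$$\langle\|U\|^2\rangle\le\nu\ \ (z\ge z_0),\qquad\int_{z_0}^\infty[Q]^2\le\nu,\qquad|\langle\mathcal H\rangle'|\le[Q][Q'].$$

In the pulsed case $Q$ is the convolution of $F$ with $e^{-(\gamma-i\Delta)t}$. In both cases, therefore, $[Q]^2\le C\langle\|F\|^2\rangle$, and $|\langle\mathcal H-H_V\rangle|\le C\nu$ for $z\ge z_0$. By Cauchy–Schwarz it suffices to prove, for $L\ge1$,

$$\int_{z_0}^{z_0+L}[Q']^2\le C\nu\ln^2(1+L).\tag{12}$$

Treat $U,V,U^*,V^*$ as independent unknowns. After eliminating $Q$, system (1) is a polynomial differential equation on bounded continuous $\ell^2$-valued functions of $t$, with bounds independent of $\tau$. The real solution is bounded. It therefore extends to a bounded holomorphic function on a strip $|\operatorname{Im}z|<2y_0\le1$, with $y_0$ independent of $\tau$.

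In this strip the first equation is linear in $U$, with a coefficient operator bounded on $L^2(0,\tau;\ell^2)$. Gronwall's inequality gives a fixed integer $k$ such that

$$[Q(x+iy)]^2\le C\nu\max\{1,e^{2k(z_0-x)}\}.$$

Define $f=\chi Q$, where

$$\chi(z)=(1+e^{z_0-z})^{-k-1}\operatorname{sech}\frac{z-z_0}{L}.$$

The integral of $[f]^2$ is at most $C\nu$ on the real axis and at most $C\nu L$ on the lines $\operatorname{Im}z=\pm y_0$. Shifting the Fourier contour and applying Plancherel's theorem,

$$\int[\hat f]^2d\xi\le C\nu,\qquad\int e^{2y_0|\xi|}[\hat f]^2d\xi\le C\nu L.$$

Split $\int\xi^2[\hat f]^2d\xi$ at $|\xi|=(1+\ln L)/y_0$. Each part is at most $C\nu\ln^2(1+L)$. On $[z_0,z_0+L]$, both $1/\chi$ and $\chi'$ are bounded, which proves (12).

For a finite array we use the ascending-chain method of [12]. Let $w$ be the real or imaginary part of some $Q_j$. Its successive $z$-derivatives are polynomials in the couplings and the real and imaginary parts of the fields. By Hilbert's basis theorem, some $w^{(m)}$ with $m\ge2$ lies in the ideal generated by the lower derivatives. Along every solution, therefore,

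$$w^{(m)}=\sum_{k<m}b_k(z)w^{(k)},\qquad|b_k|\le C_n.$$

Such functions satisfy $\int w'^2\le C_n\int w^2$ on unit intervals, after enlarging $C_n$. Otherwise there would be a sequence with unit $C^{m-1}$ norm, bounded $C^m$ norm and $\int w^2\to0$, contradicting the Arzelà–Ascoli theorem. Summing over intervals gives $\int_{z_0}^\infty[Q']^2\le C_n\nu$. ∎

**Theorem 2 (lifetime).** *Take an input satisfying the conditions of Theorem 1, and let $z\ge z_2$.*

*(a) For the stationary response,*

$$1-|V_0|^2+d_V^2\le C\delta^2\ln(2+z-z_2).$$

*(b) For the stationary response and $n$ guides, this quantity is at most $C_n\delta^2$ for all $z\ge z_2$, and $U\to0$ as $z\to\infty$.*

*(c) For the pulsed response, with $\eta=\delta^2+(1+z_2)/\tau$,*

$$\langle1-\max_j|V_j|^2\rangle\le C\eta\ln(2+z-z_2),\qquad\langle1-|V_0|^2\rangle\le C\eta\sqrt{1+z-z_2}.$$

Thus, for fixed $\sigma>0$ and small $\delta$, the soliton keeps a fraction $1-\sigma$ of the power over a distance of order $\exp(\sigma/C\delta^2)$. Since $z_2=O(\ln(1/|a(0)|))$, the required pulse length grows only logarithmically as the seed weakens.

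**Proof.** Put $X=1-\max_j|V_j|^2$. Then $(1-X)^2\le\sum|V_j|^4\le1-X$ and $|\sum V_j^*(TV)_j|\le5\sqrt X$. Hence

$$\frac{g_V}4X-C\varepsilon^2\le\frac{g_V}2-H_V\le CX+C\varepsilon^2.\tag{13}$$

Since $\|U\|^2\le X$, the Lemma implies

$$\langle X(z)\rangle\le C\big(\varepsilon^2+\langle X(z_2)\rangle\big)\ln(2+z-z_2).\tag{14}$$

The brightest guide cannot change while $X<\frac12$. For each $t$, therefore,

$$1-s(z)\le2\Big(1-s(z_2)+\sup_{[z_2,z]}X\Big),\tag{15}$$

the bound being trivial if either term in parentheses reaches $\frac12$. Together with Theorem 1 and $d_V^2\le C(1-s+\varepsilon^2)$, this proves (a). The finite-array form of the Lemma gives the bound in (b).

In a finite array the orbit is precompact and $\|V\|$ is nondecreasing. On every limit orbit, $\|V\|$ is thus a positive constant and $F\equiv0$. By analyticity, one of the two fields vanishes identically in an end guide. Its equation then forces it to vanish in each successive guide. This field cannot be $V$, so $U\to0$.

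For (c), let $D(z,t)$ be the distance between the pulsed and stationary solutions with the same input. Subtracting their equations gives

$$D'\le CD+C\int_0^te^{-\gamma(t-t')}D(z,t')\,dt'+Ce^{-\gamma t}.$$

Gronwall's inequality for $\sup_te^{\gamma t/2}D$ yields $D\le\min\{2,e^{Cz-\gamma t/2}\}$. Thus $\langle D^2\rangle\le C(1+z)/\tau$ and $\langle1-s(z_2)\rangle\le C\eta$. The first bound in (c) now follows from (14).

For the second, use $|H_V'|\le C\|Q\|\|U\|$. The pump balance with $z_0=z_2$ and Cauchy–Schwarz give $\int_{z_2}^z\langle|H_V'|\rangle\le C\eta\sqrt{z-z_2}$. Apply (13) and (15). ∎

The Lemma also covers strong signals, including Gaussian beams of any intensity ratio and tilt.

**Corollary.** *Fix a unit-power input with $V_j\ne0$ wherever $U_j\ne0$, and put $m_0=\sum_j(|U_j|^2+|V_j|^2)^2$ at $z=0$. Assume the stationary response. For each $\sigma>0$ there are $z_0,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and $z\ge z_0$,*

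$$\|U\|^2\le\sigma,\qquad\max_j|V_j|^2\ge m_0-C\sigma\ln(2+z-z_0).$$

**Proof.** At zero coupling each guide converts completely. By dominated convergence, $\|U\|^2\to0$ and $\sum|V_j|^4\to m_0$. Choose $z_0$ so that both errors are below $\sigma/2$. By continuity they stay below $\sigma$ at $z_0$ for small $\varepsilon\le\sigma$. Now use (11) and $\max_j|V_j|^2\ge\sum|V_j|^4\ge(2/g_V)(H_V-2\varepsilon)$. ∎

### 3.4 Steering

We return to the original units, with an infinite array and stationary response. Fix a tilt $q\in(0,\pi/2)$, an integer $M$ and a number $L_0>0$. Constants may now depend on these and on the couplings.

The signal is the broad moving soliton

$$\varphi_j(z)=Ah\operatorname{sech}[h(j-j_0-v_gz)]\,e^{i(qj+\Omega z)},$$

where $v_g=2c_v\sin q$, $A^2=2c_v\cos q/g_V$ and $\Omega=c_v(2+h^2)\cos q$. Its norm is of order $h^{1/2}$. Taylor expansion shows that it solves the pump-free Stokes equation with an $\ell^2$ residual $O(h^{7/2})$.

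Take a device length $L\le L_0h^{-2}$ and any non-adjacent guides $b_1<\dots<b_M$ with

$$j_0+h^{-1}\ln(1/h)\le b_1,\qquad b_M\le j_0+v_gL-h^{-1}\ln(1/h).$$

Fix $\Lambda\ge h^{-7}$. The blocker has $|U_{b_k}(0)|^2=J\Lambda^{2k}$ and vanishes elsewhere. Its overall intensity $J$ is the only control.

**Theorem 3 (routing).** *Let $h$ be sufficiently small and $V(0)=\varphi(0)$. If $\Lambda^{1-2m}\le J\le2\Lambda^{1-2m}$ for some $1\le m\le M$, then, with $\mathcal B=\{b_m,\dots,b_M\}$,*

$$\sum_{j\notin\mathcal B}\Big(|U_j(L)|^2+|V_j(L)+\varphi_{2b_m-j}(L)|^2\Big)\le Ch^2\|\varphi(0)\|^2 .$$

The signal therefore exits as an intact soliton centred at $2b_m-j_0-v_gL$, with relative error $O(h)$. The $M$ outputs are resolved when the spacing of the $b_k$ is large compared with $1/h$.

**Proof.** Put $\bar\varphi_j=\varphi_{2b_m-j}$. Let $\psi=\varphi-\bar\varphi$ for $j<b_m$ and $\psi=0$ otherwise. Because $\varphi-\bar\varphi$ vanishes at $b_m$, the pair $\Psi=(0,\psi)$ approximately solves (1) on the array with the guides $\mathcal B$ removed.

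Besides the Taylor residual, there are cubic cross terms. Their norm is at most $Ch^{5/2}e^{-2h|j_0+v_gz-b_m|}$. The total residual norm thus has integral $O(h^{3/2})$ over $[0,L]$.

Let $W$ be the restriction of $(U,V)$ to $j\notin\mathcal B$. The blocker guides with $k<m$ carry total power $O(1/\Lambda)$, so $\|W(0)-\Psi(0)\|=O(h^{3/2})$. Assume provisionally that $\|W-\Psi\|\le h$. Then $\|W\|\le1$ and $\|W\|_\infty\le Ch$.

For $b\in\mathcal B$ write $p_b=|U_b|^2$, $s_b=|V_b|^2$ and $N_b=p_b+s_b$. We have $N_b(0)\ge\Lambda$, $|(\sqrt{N_b})'|\le C$ and $L\ll\sqrt\Lambda$. Hence $N_b$ stays within a factor 2 of its initial value. Also $s_b'=2\kappa p_bs_b+O(\sqrt{N_b})$, so $\int_0^Lp_bs_b\le CN_b(0)$.

The fields in guide $b$ obey $U_b'=\alpha_bU_b+O(1)$ and $V_b'=\beta_bV_b+O(1)$, where

$$\alpha_b=ig_Up_b-\mu s_b,\qquad\beta_b=ig_Vs_b+\mu^*p_b.$$

Since $\kappa,g_U,g_V>0$, both real-linear maps $(p_b,s_b)\mapsto\alpha_b,\beta_b$ are invertible. Thus $|\alpha_b|,|\beta_b|\ge N_b/C$ at every stage of conversion. This is why the guide acts as a mirror whether it carries pump light, Stokes light or a mixture.

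Moreover $|\alpha_b'|+|\beta_b'|\le C(p_bs_b+\sqrt{N_b})$. It follows that

$$\int_0^L\big|(U_b/\alpha_b)'-U_b\big|\le C\int_0^L\big(N_b^{-1}+p_bs_bN_b^{-3/2}\big)\le C\Lambda^{-1/2},\tag{16}$$

and likewise for $V_b/\beta_b$.

The guides $\mathcal B$ enter the equation for $W$ only through the source $i\sum_b(c_uU_b,c_vV_b)(e_{b-1}+e_{b+1})$. Define

$$Z=i\sum_{b\in\mathcal B}\Big(\frac{c_uU_b}{\alpha_b},\frac{c_vV_b}{\beta_b}\Big)(e_{b-1}+e_{b+1}).$$

Then $\|Z\|\le C\Lambda^{-1/2}$. By (16), $Z'$ equals the source up to an error whose norm has integral $O(\Lambda^{-1/2})$.

The linear part of the equation for $W$ preserves norms, and its cubic part has Lipschitz constant $O(h^2)$. Gronwall's inequality gives

$$\|W-\Psi-Z\|\le Ce^{Ch^2L}\big(h^{3/2}+L\Lambda^{-1/2}\big)\le Ch^{3/2}.$$

This confirms the provisional bound. At $z=L$, the part of $\varphi$ on $j<b_m$ has norm $O(h^{3/2})$, as does the part of $\bar\varphi$ on $j>b_m$. The theorem follows. ∎

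## 4. Conclusion

Raman generation of a discrete soliton has been proved at high pump power for arbitrarily weak seeds, with conversion distance (5) and loss law (10). The subsequent leakage grows at most logarithmically with distance and stays uniformly small in a finite array. Self-trapping also persists for long rectangular pulses with the full non-stationary response. Blocker intensity alone can select among any prescribed number of outputs.

These results are asymptotic, and their constants have not been optimized. The router works by reflection and needs a very large intensity range, so it establishes controllability and is not yet a practical design. Reducing that range, treating guide-to-guide mismatch, and removing the logarithm in an infinite array remain open.

## References

1. D. N. Christodoulides and R. I. Joseph, Opt. Lett. **13**, 794 (1988).
2. D. N. Christodoulides and E. D. Eugenieva, Phys. Rev. Lett. **87**, 233901 (2001).
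3. J. Meier et al., Opt. Lett. **30**, 1027 (2005).
4. C. A. Merchant, I. V. Mel'nikov and J. S. Aitchison, arXiv:nlin/0505035 (2005).
5. B. D. Clader and J. H. Eberly, arXiv:nlin/0611011 (2006).
6. Q.-F. Yang, X. Yi, K. Y. Yang and K. Vahala, Nature Phys. **13**, 53 (2017).
7. C. R. Menyuk, Phys. Rev. Lett. **62**, 2937 (1989).
8. R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
9. D. Bambusi, Nonlinearity **9**, 433 (1996).
10. M. I. Weinstein, Nonlinearity **12**, 673 (1999).
11. R. W. Boyd, *Nonlinear Optics* (Academic Press).
12. D. Novikov and S. Yakovenko, Ann. Inst. Fourier **49**, 563 (1999).
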